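\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Img}{\mathrm{Im}}

\begin{document}

\title{Pufferfish Privacy:\\ The Sharp Conversion to Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nuradha and Goldfeld showed that $(\epsilon,\delta)$-Pufferfish privacy (PP) bounds the mutual information between an $N$-valued secret and the output of a mechanism. Their bound is at least of order $(\epsilon+\delta)\log N$ for small $\epsilon$ and $\delta$. This work establishes the sharp conversion. We show that the leakage is at most $\delta\log N+(1-\delta)C(\epsilon)$ whenever $\log N\ge C(\epsilon)+15$, where $C(\epsilon)\le\epsilon^2/8$ is explicit. The bound is optimal up to $O_\epsilon(N^{-2})$ and has a counterpart for infinite alphabets of finite entropy. For every prior of min-entropy at least $C(\epsilon)+20$, we find the worst-case mechanism exactly: it reveals the secret with probability $\delta$ and otherwise runs an optimal $\epsilon$-private mechanism. A counterexample shows that this fails for smaller min-entropy and that both thresholds are optimal up to an additive constant. Lastly, we characterize the distribution classes under which mutual information PP implies PP at the square-root rate.
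\end{abstract}

\section{Introduction}

Privacy guarantees are commonly stated as indistinguishability requirements, as in differential privacy (DP) \cite{DMNS06} and its generalization, Pufferfish privacy (PP) \cite{KM14}. Their consequences for inference and learning are often derived from mutual information. Passing from one language to the other requires a conversion rule, and any slack in that rule is inherited by every result that uses it. Cuff and Yu \cite{CY16} gave such rules for DP. Nuradha and Goldfeld \cite{NG23} extended them to a structured PP framework, for which they defined mutual information PP (MI PP). This work determines how much information an $(\epsilon,\delta)$-PP mechanism can leak.

\subsection{The Conversion Problem}

Suppose that the secret is an employee's salary, which takes one of $N$ values. One $(\epsilon,\delta)$-private mechanism publishes the salary with probability $\delta$ and otherwise runs an $\epsilon$-private mechanism. The first branch contributes up to $\delta\log N$ nats. The second contributes $O(\epsilon^2)$, however large $N$ is. In contrast, Theorem~1 of \cite{NG23} bounds the leakage by
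\begin{equation}\label{eq:old}
2\mathsf{h}_b(\delta')+2\delta'\log\big(|\cY|\wedge(N+1)\big),\qquad \delta'=\delta+(1-\delta)\tanh(\epsilon/2),
\end{equation}
where $\mathsf{h}_b$ is the binary entropy and $\cY$ is the output alphabet. Here $\epsilon$ enters linearly and multiplies $\log N$.

It is natural to ask whether the two-branch mechanism is the worst case. For $N=2$ it is \cite{KOV16}. For $N>2$, the privacy constraint concerns only pairs of secrets, and each pair may spend its allowance $\delta$ on a different set of outputs. In general there is no single event of probability $\delta$ outside of which the mechanism is $\epsilon$-private.

\subsection{Contributions}

We first bound the leakage of every $(\epsilon,\delta)$-PP mechanism, for all parameter values and all distribution classes (Theorem~\ref{thm:main}). Above an explicit threshold on $N$, the bound reads
\[
\delta\log N+(1-\delta)C(\epsilon),\qquad C(\epsilon)=\frac{\epsilon}{1-e^{-\epsilon}}-1-\log\frac{\epsilon}{1-e^{-\epsilon}}\le\frac{\epsilon^2}{8}.
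\]
A version with entropy in place of $\log N$ covers infinite alphabets. A matching construction shows that this version is essentially optimal in every framework whose secrets have enough min-entropy.

We next answer the question about the worst case. The two-branch mechanism is exactly optimal for every prior whose min-entropy exceeds $C(\epsilon)$ by an absolute constant, and for every fixed prior when $\epsilon$ is small (Theorem~\ref{thm:exact}). It is not optimal in general, even for uniform priors (Proposition~\ref{prop:counter}). For all priors on a finite set, we express the largest leakage as a finite linear program.

Lastly, we consider the passage from MI PP back to PP. It was proven in \cite{NG23} when all database distributions are allowed, and finding more general conditions was posed there as an open problem. We give a necessary and sufficient condition for the implication to hold at the same rate (Proposition~\ref{prop:reverse}).

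\subsection{Related Work}

For $\delta=0$, Kairouz, Oh, and Viswanath \cite{KOV16} reduced the maximization of mutual information under local DP to a linear program over two-level staircase mechanisms. Wang et al.\ \cite{Wang16} solved it for uniform priors, and the constant $C(\epsilon)$ appears in their work. The case $\delta=0$ of our results is therefore essentially known. For $\epsilon=0$, Audenaert \cite{Aud14} bounded mutual information by $\delta$ times the entropy of the secret, which is tight.

When both parameters are positive, the sharp results we know of concern binary inputs \cite{KOV16}; see also \cite[Appendix~C]{SNJ23}. For larger alphabets, \cite[Corollary~5]{AAC21} bounds the leakage by a multiple of the entropy. Combining \cite{Aud14} with \cite[Property~3]{CY16} gives the multiple $\delta'$ from \eqref{eq:old}, which is again linear in $\epsilon$. Other bounds are designed for small $\delta$ and do not track constants \cite{DR19}, require an entire privacy curve \cite{NOG24}, or depend on the smallest output probability \cite{NGH26}. The extreme points of the set of $(\epsilon,\delta)$-private channels are only partly understood, even for $\epsilon=0$ \cite{RVKS26}. In the opposite direction, sharp conversions from mutual information to DP over all priors appear in \cite{CY16,NOG24}.

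\subsection{Organization}

Section~\ref{sec:background} sets up notation and definitions. The conversion theorem is stated in Section~\ref{sec:conversion}, the exact leakage is treated in Section~\ref{sec:exact}, and the reverse implication in Section~\ref{sec:reverse}. Section~\ref{sec:proofs} contains the proofs and Section~\ref{sec:conclusion} concludes.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Notation}

Logarithms are natural. We write $\sH$ for entropy, $\sI$ for mutual information, $\wedge$ and $\vee$ for minimum and maximum, $t_+=t\vee0$, and $[N]=\{1,\dots,N\}$, and we set $0\cdot\infty=0$. The largest mass of a probability vector $p$ is $p_{\max}$. Throughout, $\epsilon>0$, $\delta\in[0,1]$, and
\[
\gamma=e^\epsilon,\qquad \tau=1-e^{-\epsilon},\qquad \zeta=\frac{\epsilon}{\tau},\qquad C=\zeta-1-\log\zeta,\qquad q=\frac{\zeta-1}{\gamma-1},\qquad \omega=\Big(\frac43+2\epsilon\Big)\wedge14 .
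\]

\subsection{Structured Pufferfish Privacy}

We use the framework $(\mathcal G,\mathcal W,\mathcal E,\Theta)$ of \cite{NG23}. Here $\mathcal G$ and $\mathcal W$ are finite sets of private and public functions on a database space $\cX$, and $\Theta$ is a class of laws for the database $X$. The edge set $\mathcal E$ lists the pairs $g\sim w$ for which $g(X)$ is to be hidden from an adversary who knows $w(X)$. The secret events are $\cA_{g,w}(a,c)=\{g(X)=a,\,w(X)=c\}$. PP constrains only events of positive probability, so we take the images $\Img(g)$ and $\Img(w)$ to be countable.

\begin{definition}[PP and MI PP \cite{KM14,NG23}]
A randomized mechanism $M:\cX\to\cY$ is $(\epsilon,\delta)$-PP if
\[
\PP\big(M(X)\in E\,\big|\,\cA_{g,w}(a,c)\big)\le e^\epsilon\,\PP\big(M(X)\in E\,\big|\,\cA_{g,w}(b,c)\big)+\delta
\]
for all $P_X\in\Theta$, all $g\sim w$, all measurable $E$, and all $a,b,c$ for which both events have positive probability. It is $\mu$-MI PP if $\sI(g(X);M(X)|w(X))\le\mu$ for all $P_X\in\Theta$ and $g\sim w$.
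\end{definition}

DP is the case where $g$ is one record, $w$ is the rest of the database, and $\Theta$ contains all laws. We write $\mu^\star$ for the smallest $\mu$ such that $(\epsilon,\delta)$-PP implies $\mu$-MI PP in the given framework.

\subsection{Private Channels}

A channel $W=(W_i)_i$ is \emph{$(\epsilon,\delta)$-private} if $W_i(E)\le e^\epsilon W_j(E)+\delta$ for all inputs $i,j$ and events $E$. This is local DP. Let $\sI(p,W)$ be the mutual information across $W$ under the prior $p$, and define
\[
\sL(p;\epsilon,\delta)=\sup\big\{\sI(p,W):\ W\text{ is $(\epsilon,\delta)$-private}\big\}.
\]
If $M$ is $(\epsilon,\delta)$-PP, then the channel from $g(X)$ to $M(X)$ is $(\epsilon,\delta)$-private given each event $\{w(X)=c\}$.

For a prior $p$ on $[N]$ and $v\in\RR_+^N$, set $\bar v=\sum_ip_iv_i$ and $\Ent(v)=\sum_ip_iv_i\log(v_i/\bar v)$. If $W$ has finitely many outputs and columns $v(y)=(W_i(y))_{i\in[N]}$, then $\sI(p,W)=\sum_y\Ent(v(y))$. Privacy then means that
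\begin{equation}\label{eq:hockey}
\sum_y\big(v_i(y)-\gamma v_j(y)\big)_+\le\delta\qquad\text{for all }i\ne j .
\end{equation}
Mutual information is the supremum over finite quantizations of the output, and quantization preserves privacy. Upper bounds thus need only be proven for finitely many outputs.

\section{From Pufferfish Privacy to Mutual Information}\label{sec:conversion}

The following theorem strengthens the implications from PP to MI PP in \cite[Theorem~1]{NG23}, except for the variant that assumes bounded densities.

\begin{theorem}[Sharp conversion]\label{thm:main}
Fix a structured PP framework, $P_X\in\Theta$, and $g\sim w$.
\begin{enumerate}
\item \underline{Entropy bound}: Let $\imath=-\log P_{g(X)|w(X)}\big(g(X)|w(X)\big)$. Every $(\epsilon,\delta)$-PP mechanism satisfies
\[
\sI\big(g(X);M(X)|w(X)\big)\le C+\delta\,\EE\big[(\imath-C)\vee\omega\big].
\]
\item \underline{Cardinality bound}: If $|\Img(g)|\wedge|\cY|\le N<\infty$, then every $(\epsilon,\delta)$-PP mechanism $M:\cX\to\cY$ satisfies
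\[
\sI\big(g(X);M(X)|w(X)\big)\le C+\delta\big[(\log N-C)\vee(\omega+1)\big].
\]
The right-hand side equals $\delta\log N+(1-\delta)C$ whenever $\log N\ge C+\omega+1$.
\item \underline{Optimality}: Let $\xi=\frac{\gamma-1}{\zeta}\sup_{a,c}P_{g(X)|w(X)}(a|c)$. Some $(\epsilon,\delta)$-PP mechanism satisfies
\[
\sI\big(g(X);M(X)|w(X)\big)\ge\delta\,\sH\big(g(X)|w(X)\big)+(1-\delta)(C-\xi^2)_+ .
\]
If $g(X)$ is conditionally uniform on $N$ values and $Nq$ is an integer, then $\xi$ can be replaced by $0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proven in Section~\ref{proof:main}. The argument in \cite{CY16,NG23} bounds mutual information by divergences between pairs of conditional laws, which loses a factor of four for small $\epsilon$ even when $\delta=0$. We instead treat all secrets at once, one output at a time. The main step (Lemma~\ref{lem:extension}) extends a linear bound on $\Ent$ from the columns of $\epsilon$-private channels to arbitrary columns. The price of the extension is a weighted sum of the terms in \eqref{eq:hockey}.

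\begin{remark}[Optimal parameter of a framework]
Let $\sH_\Theta$, $p_\Theta$, and $\xi_\Theta$ be the suprema of $\sH(g(X)|w(X))$, $P_{g(X)|w(X)}(a|c)$, and $\xi$ over the framework. Parts 1 and 3 give $\delta\sH_\Theta\le\mu^\star\le C+\delta(\sH_\Theta+\omega)$. For $\delta>0$, PP therefore implies MI PP with a finite parameter if and only if $\sH_\Theta<\infty$. If $\log(1/p_\Theta)\ge C+\omega$, then
\[
\delta\sH_\Theta+(1-\delta)(C-\xi_\Theta^2)\le\mu^\star\le\delta\sH_\Theta+(1-\delta)C .
\]
\end{remark}

\begin{remark}[Differential privacy]
For DP with $N$-valued records and $\log N\ge C+\omega+1$, Parts 2 and 3 give $\mu^\star=\delta\log N+(1-\delta)C$ up to an error of at most $(\gamma-1)^2/(\zeta N)^2$. There is no error when $Nq$ is an integer. For $\epsilon=0.1$, $\delta=10^{-6}$, and $N=2^{20}$, the new bound is below $0.00127$ nats. The bound $\delta'\log N$ is about $0.69$, and \eqref{eq:old} is about $1.78$.
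\end{remark}

\section{The Exact Leakage}\label{sec:exact}

We next remove the error term $\xi^2$ by identifying the worst-case mechanism for a given prior.

\begin{definition}[Staircase]
A nonzero $v\in\RR_+^N$ is a \emph{staircase} if the set of its positive entries is $\{t,t\gamma^{-1},\dots,t\gamma^{-r}\}$ for some $t>0$ and integer $r\ge0$. Zero entries are allowed. The finite set of staircases with $t=1$ is denoted by $\mathcal V$.
\end{definition}

\begin{theorem}[Exact leakage]\label{thm:exact}
Let $p$ be a probability vector on $[N]$ with positive entries, where $N\ge2$.
\begin{enumerate}
\item \underline{Linear program}: For all $\epsilon$ and $\delta$,
\[
\sL(p;\epsilon,\delta)=\max_{\lambda\in\RR_+^{\mathcal V}}\Big\{\sum_v\lambda_v\Ent(v):\ \sum_v\lambda_vv_i=1,\ \ \sum_v\lambda_v(v_i-\gamma v_j)_+\le\delta\ \text{ for all }i,j\Big\}.
\]
\item \underline{Reduction to pure privacy}: The identity
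\begin{equation}\label{eq:identity}
\sL(p;\epsilon,\delta)=\delta\,\sH(p)+(1-\delta)\,\sL(p;\epsilon,0),\qquad\delta\in[0,1],
\end{equation}
holds under either of the following conditions:
\begin{enumerate}
\item $\log(1/p_{\max})\ge C+\big((4+3\epsilon)\wedge20\big)$;
\item $\epsilon\le\epsilon_0$, where $\epsilon_0>0$ depends only on $p_{\max}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:exact} is proven in Section~\ref{proof:exact}. Part 1 extends the linear program of \cite{KOV16} to $\delta>0$. For Part 2, we show that an optimal dual solution of their program is nearly constant and then apply Lemma~\ref{lem:extension} to it.

\begin{remark}[Back to PP]
In a framework with one edge and finite $\Img(g)$, a mechanism may read $c=w(X)$ and apply to $g(X)$ a channel that is optimal for $P_{g(X)|w(X)=c}$. Hence $\mu^\star$ is exactly the supremum over $\Theta$ of the average over $c$ of $\sL(P_{g(X)|w(X)=c};\epsilon,\delta)$. For uniform $p$, the value $\sL(p;\epsilon,0)$ is the maximum over $j\in[N]$ of $\zeta(1-1/Z_j)-\log Z_j$, where $Z_j=1+(\gamma-1)j/N$ \cite[Theorem~2.1]{Wang16}. In that case \eqref{eq:identity} is fully explicit.
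\end{remark}

One might expect \eqref{eq:identity} to hold without any condition. It does not.

\begin{proposition}[Failure below the threshold]\label{prop:counter}
Let $\epsilon\ge3$ and $3\epsilon+4\le N\le1/q$ (for example, $\epsilon=4$ and $N=17$), and let $p$ be uniform on $[N]$. Then
\[
\sL(p;\epsilon,\delta)>\delta\log N+(1-\delta)\,\sL(p;\epsilon,0)\qquad\text{for every }\delta\in(0,1).
\]
If $N=1/q$, the right-hand side equals $\delta\log N+(1-\delta)C$.
\end{proposition}

The proof, in Section~\ref{proof:counter}, uses a staircase with three levels.

\begin{remark}[Optimality of the thresholds]
As $\epsilon\to\infty$, the quantity $1/q$ passes through all large integers and $\log(1/q)-C\to1$. The thresholds in Theorem~\ref{thm:main} and Theorem~\ref{thm:exact}, Part 2(a), are at most $C+20$. By Proposition~\ref{prop:counter}, none of them can be lowered to $C+t$ for a constant $t<1$.
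\end{remark}

\section{From Mutual Information to Pufferfish Privacy}\label{sec:reverse}

For bounded measurable $f:\cX\to\RR$, define the seminorms
\begin{align*}
\|f\|_{\mathrm{avg}}&=\sup\Big(\EE\Big[\big(\EE[f(X)|g(X),w(X)]-\EE[f(X)|w(X)]\big)^2\Big]\Big)^{1/2},\\
\|f\|_{\mathrm{osc}}&=\sup\big|\EE[f(X)|\cA_{g,w}(a,c)]-\EE[f(X)|\cA_{g,w}(b,c)]\big|.
\end{align*}
The suprema run over $P_X\in\Theta$, over $g\sim w$, and in the second line also over pairs of events of positive probability. Let $K_\Theta$ be the smallest constant such that $\|f\|_{\mathrm{osc}}\le K_\Theta\|f\|_{\mathrm{avg}}$ for all $f$, with $K_\Theta=\infty$ if there is none.

\begin{proposition}[Reverse implication]\label{prop:reverse}
Let $0\le K<\infty$. The implication $\mu\text{-MI PP}\implies\big(0,K\sqrt{\mu/2}\big)\text{-PP}$ holds for all $\mu\ge0$ if and only if $K\ge K_\Theta$. Moreover:
\begin{enumerate}
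\item $K_\Theta\le2$ if $\Theta$ contains all laws;
\item $K_\Theta\le\sqrt{2/m}$ if every secret event has probability $0$ or at least $m$ under every $P_X\in\Theta$;
\item $K_\Theta<\infty$ for every $\Theta$ if $\cX$ is finite.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{proof:reverse}. Case 1 recovers the parameter $\sqrt{2\mu}$ of \cite{CY16,NG23}.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary Results}

Set $u=\log\zeta$, $u'=\epsilon-u$, and $d(t)=t\log t-t+1$, so that $0\le d(t)\le(t-1)^2$. Since $e^{-u'}=\zeta/\gamma=\zeta-\epsilon$, we have $C=u'-1+e^{-u'}$, and
\begin{equation}\label{eq:integrals}
d(\gamma)=\int_1^\gamma\log\sigma\,d\sigma=(\gamma-1)(C+u),\qquad d(1/\gamma)=\int_{1/\gamma}^1\log\frac1\sigma\,d\sigma=\tau(u'-C).
\end{equation}
We also use
\begin{equation}\label{eq:constants}
\frac\tau2\le u\le\frac\epsilon2\le u',\qquad\frac{\tau u'}4\le C\le\frac{\epsilon^2}8,\qquad u<3\ \text{ if }\epsilon\le20 .
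\end{equation}
Indeed, $1/\zeta=\int_0^1e^{-\epsilon t}dt$ decreases in $\epsilon$ and lies in $[e^{-\epsilon/2},1-\tau/2]$ by convexity. This gives the first claim and reduces the last to $\epsilon=20$. By concavity, $C=\int_0^{u'}(1-e^{-t})dt\ge\frac{u'}2(1-e^{-\epsilon/2})\ge\tau u'/4$. With $t=\epsilon/2$, we have $C=(t\coth t-1)+\log(\sinh(t)/t)\le t^2/3+t^2/6$.

Fix a prior $p$ on $[N]$ with positive entries, $N\ge2$. The function $\Ent$ is convex and positively homogeneous, hence subadditive, and $\partial_i\Ent(v)=p_i\log(v_i/\bar v)$. Let $\cK=\{v\in\RR_+^N:v_i\le\gamma v_j\text{ for all }i,j\}$. For $A\subseteq[N]$, let $v^A$ equal $\gamma$ on $A$ and $1$ elsewhere, and set $Z_A=1+(\gamma-1)p(A)$. These vectors are the vertices of $[1,\gamma]^N$, so they generate the cone $\cK$. Direct computation gives
\begin{equation}\label{eq:twolevel}
\Ent(v^A)=\zeta(Z_A-1)-Z_A\log Z_A=CZ_A-\zeta\,d(Z_A/\zeta).
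\end{equation}
In particular, $\Ent(v)\le C\bar v$ on $\cK$.

\begin{lemma}[Staircase decomposition]\label{lem:stair}
Every $v\in\RR_+^N$ is a finite sum of staircases $v^{(m)}$ such that $(v_i-\gamma v_j)_+=\sum_m\big(v^{(m)}_i-\gamma v^{(m)}_j\big)_+$ for all $i,j$.
\end{lemma}

\begin{proof}
Consider the cone of all $z\in\RR_+^N$ with $z_i\ge\gamma z_j$ whenever $v_i\ge\gamma v_j$, and $z_i\le\gamma z_j$ otherwise. It is pointed and polyhedral, it contains $v$, and each $(z_i-\gamma z_j)_+$ is linear on it. It thus suffices to show that every $z$ on an extreme ray is a staircase. Join $i$ and $j$ in the support of $z$ if $z_i=\gamma z_j$. If this graph were disconnected, multiplying one component by $1\pm\eta$ would preserve all tight constraints. For small $\eta$ both resulting vectors would lie in the cone, contradicting extremality. So the graph is connected and $z$ is a staircase.
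\end{proof}

\begin{lemma}[Extension]\label{lem:extension}
Let $\nu\in\RR^N$ satisfy $\max_i|\nu_i-C|\le\kappa$, and suppose that
\[
\Psi(v):=\Ent(v)-\sum_ip_i\nu_iv_i\le0\qquad\text{for all }v\in\cK .
\]
Let $\omega_1,\dots,\omega_N$ satisfy $\omega_i(1-p_i)\ge\log(1/p_i)-\nu_i$. Set $\bar\nu=\sum_ip_i\nu_i$, $\omega_*=\min_i\omega_i$, $G=u+\kappa$, and $G'=u'+\kappa$. Assume one of the following:
\begin{itemize}
\item[(A)] $\bar\nu\ge\theta\tau G'$ and $\omega_*\ge G/\theta+1/(1-\theta)$ for some $\theta\in(0,1/4]$;
\item[(B)] $\epsilon\ge20$, $\kappa\le1/6$, and $\omega_*\ge11$.
\end{itemize}
Then, for all $v\in\RR_+^N$,
\[
\Psi(v)\le R(v):=\sum_{i,j}p_ip_j\omega_i(v_i-\gamma v_j)_+ .
\]
Consequently, every $(\epsilon,\delta)$-private channel satisfies
\begin{equation}\label{eq:master}
\sI(p,W)\le\bar\nu+\delta\sum_ip_i(1-p_i)\omega_i .
\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:extension}}

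Summing $\Psi\le R$ over the columns of $W$ and using \eqref{eq:hockey} gives \eqref{eq:master}. It remains to prove that $\Phi:=\Psi-R\le0$. By Lemma~\ref{lem:stair} and subadditivity, it suffices to do so on staircases.

Suppose that $\Phi(v)>0$ for some staircase. Choose one with the fewest distinct positive entries, and scale it so that its largest entry is $\gamma$. Let $U=\{i:v_i=\gamma\}$ and $V=\{i:v_i=1\}$, and let $B$ contain the remaining indices, on which $v_j\le1/\gamma$. Write $\alpha=p(U)$ and $\beta=p(B)$. We repeatedly use
\begin{equation}\label{eq:derivative}
\partial_i\Psi(v)=p_i\big(\log(v_i/\bar v)-\nu_i\big),\qquad\int_r^{r'}\log\frac{r'}\sigma\,d\sigma\le r'-r\quad(0\le r\le r').
\end{equation}

\underline{Lowering the top level:} We claim that there is no $\rho\in[1-\beta,1)$ with
\begin{equation}\label{eq:top}
\omega_i(1-\rho)+\log\rho\ge G\qquad\text{for all }i\in U .
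\end{equation}
Suppose there is one. Let the common value $\sigma$ of the entries in $U$ range over $[1,\gamma]$. Along this path, $R$ has derivative $\beta\sum_{i\in U}p_i\omega_i$, and the mean of the vector is at least $p_i\sigma+1-\beta-p_i$ for each $i\in U$. Integrating \eqref{eq:derivative} gives
\[
\Phi(v)-\Phi(v\wedge1)\le-(\gamma-1)\sum_{i\in U}p_if_i(1-\beta),
\]
where
\[
f_i(t)=\omega_i(1-t)+\nu_i+\frac1{\gamma-1}\int_1^\gamma\log\Big(p_i+\frac{t-p_i}\sigma\Big)d\sigma .
\]
The function $f_i$ is concave on $[p_i,1]$, and $f_i(p_i)\ge0$ by the assumption on $\omega_i$. The argument of the logarithm is at least $t/\sigma$, so \eqref{eq:integrals} gives $f_i(\rho)\ge\omega_i(1-\rho)+\log\rho-G\ge0$. Since $p_i\le1-\beta\le\rho$, we obtain $f_i(1-\beta)\ge0$, and hence $\Phi(v)\le\Phi(v\wedge1)$.

If $V\neq\emptyset$, then $v\wedge1$ is a staircase with fewer distinct positive entries, so $\Phi(v\wedge1)\le0$. If $V=\emptyset$, then $v$ vanishes outside $U$, so $\Phi(v\wedge1)=\Phi(v)/\gamma$. Either way $\Phi(v)>0$ is contradicted, which proves the claim.

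\medskip
\underline{Case (A), raising the bottom levels:} We have $\omega_*\theta\ge G+\theta/(1-\theta)\ge G-\log(1-\theta)$. Thus $\rho=1-\theta$ satisfies \eqref{eq:top}, and the claim forces $\beta<\theta$.

Let $v'$ be obtained from $v$ by raising the entries in $B$ to $1/\gamma$, one at a time, and set $m=\sum_{j\in B}p_j(1/\gamma-v_j)$. The mean never exceeds $\gamma$, so \eqref{eq:derivative} gives
\[
\Psi(v)-\Psi(v')\le(1+2\epsilon+C+\kappa)\,m .
\]
No term of $R$ increases from $v$ to $v'$. The terms with $i\in U\cup V$ and $j\in B$ show that $R(v)-R(v')\ge\omega_*\gamma(1-\theta)m$. By \eqref{eq:constants}, $\gamma u\ge(\gamma-1)/2\ge\epsilon/2$, and therefore
\[
\omega_*\gamma(1-\theta)\ge\gamma(1+3G)\ge1+\tfrac52\epsilon+\tfrac12\epsilon^2+\kappa\ge1+2\epsilon+C+\kappa .
\]
It follows that $\Phi(v')\ge\Phi(v)>0$.

\medskip
\underline{Case (A), three levels:} The vector $v'$ equals $\gamma$, $1$, and $1/\gamma$ on $U$, $V$, and $B$. Set $s=(\gamma-1)\alpha$, $t=\tau\beta\le\tau\theta$, and $\ell=\omega_*/\tau$. Then
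\[
R(v')\ge\omega_*\alpha\beta(\gamma-1)=\ell st,\qquad \ell-1\ge\frac{G}{\theta\tau}.
\]
Raising the entries in $B$ further to $1$ produces $v^U\in\cK$, and the mean stays below $1+s$ on the way. By \eqref{eq:integrals} and \eqref{eq:derivative},
\[
\Psi(v')\le\Psi(v^U)+t\big(\log(1+s)+G'\big)\le t(s+G').
\]
Since $\Phi(v')>0$, we must have $s<s_0:=G'/(\ell-1)$.

On the other hand, $\bar v'\log\bar v'\ge\bar v'-1$ implies $\Ent(v')\le\sum_ip_id(v'_i)$. With \eqref{eq:integrals}, this yields
\[
\Phi(v')\le-\bar\nu+sG+tG'-\ell st .
\]
The right-hand side is affine in $s$. At $s=0$ it is at most $-\bar\nu+\theta\tau G'\le0$. At $s=s_0$ we have $\ell s_0\ge G'$, so it is at most $-\bar\nu+s_0G\le-\bar\nu+\theta\tau G'\le0$. Hence $\Phi(v')\le0$, a contradiction.

\medskip
\underline{Case (B):} Here $0\le\zeta-\epsilon\le10^{-7}$, so
\[
\epsilon-\log\epsilon-\tfrac32\le\nu_i\le\epsilon-\log\epsilon,\qquad G\le\log\epsilon+\tfrac14 .
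\]
We distinguish three possibilities.

(i) Suppose $\gamma\alpha\ge\epsilon/10$. Raise the entries in $B$ to $1$. The mean stays below $1+\gamma\alpha$, and $\log(1+\gamma\alpha)+1+\nu_j\le\gamma\alpha+\epsilon\le11\gamma\alpha$. By \eqref{eq:derivative} and $\Psi(v^U)\le0$,
\[
\Psi(v)\le11\gamma\alpha\sum_{j\in B}p_j(1-v_j)\le R(v).
\]

(ii) Suppose $\gamma\alpha<\epsilon/10$ and $\bar v\ge e^{-\epsilon/3}$. For $i\in U$, the concave function $t\mapsto\omega_i(1-t)+\nu_i+\log t$ is nonnegative at $p_i$ and at $1$, hence at $\alpha$. That is,
\[
\omega_i\ge\tilde\omega_i:=\frac{\log(1/\alpha)-\nu_i}{1-\alpha}.
\]
Set $T=\gamma\sum_{i\in U}p_i\tilde\omega_i$ and $m=\sum_{j\notin U}p_jv_j\le1-\alpha$. The terms of $R$ with $i\in U$ give $R(v)\ge(1-\alpha-m)T$. Using $\bar v\ge\gamma\alpha$ on $U$ and $v_j\le1$ outside $U$, we also get $\Psi(v)\le(1-\alpha)T-m(\log\bar v+\min_j\nu_j)$. Therefore
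\[
\Phi(v)\le m\big(T-\log\bar v-\min_j\nu_j\big).
\]
With $y=\gamma\alpha/\epsilon<1/10$, and noting that $\alpha<10^{-7}$,
\[
T\le\frac{\epsilon y\big(\log(1/y)+\frac32\big)}{1-\alpha}\le0.4\,\epsilon\le\tfrac23\epsilon-\log\epsilon-\tfrac32\le\log\bar v+\min_j\nu_j .
\]
So $\Phi(v)\le0$.

(iii) Suppose $\bar v<e^{-\epsilon/3}$. Then $1-\beta\le\bar v\le1/2$. For $i\in U$ we have $\gamma p_i\le\bar v$, so $\omega_i\ge\log(1/p_i)-\nu_i\ge\epsilon/3+\log\epsilon$. As $\epsilon\ge20$, this gives $\omega_i/2-\log2\ge\log\epsilon+\frac14\ge G$. Thus $\rho=1/2$ satisfies \eqref{eq:top}, contrary to the claim.

Each possibility leads to a contradiction, and the lemma follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

For Parts 1 and 2, condition on $w(X)=c$ and quantize the output. It suffices to bound $\sI(p,W)$ for an $(\epsilon,\delta)$-private channel with finitely many outputs and then average over $c$. A prior with a single atom is trivial.

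\underline{Part 1:} First let $p$ have finite support. Apply Lemma~\ref{lem:extension} with $\nu_i=C$, $\kappa=0$, and $\omega_i=\omega\vee\frac{\log(1/p_i)-C}{1-p_i}$. The hypothesis on $\cK$ follows from \eqref{eq:twolevel}. If $\epsilon\le20$, then \eqref{eq:constants} gives $C\ge\tau u'/4$ and $4u+\frac43\le\omega$, so (A) holds with $\theta=1/4$. Otherwise (B) holds. By \eqref{eq:master},
\begin{equation}\label{eq:channelbound}
\sI(p,W)\le C+\delta\sum_ip_i\big[(\log(1/p_i)-C)\vee\omega\big].
\end{equation}
For countable support, let $p^{(n)}$ be $p$ conditioned on its first $n$ atoms. Since the output alphabet is finite, $\sI(p^{(n)},W)\to\sI(p,W)$. The sum in \eqref{eq:channelbound} for $p^{(n)}$ is at most $1/p([n])$ times the sum for $p$. Letting $n\to\infty$ proves \eqref{eq:channelbound} for $p$.

\underline{Part 2:} Suppose that $p$ has at most $N$ atoms, and set $N'=N\vee e^{C+\omega+1}$. We have $p_i\log(1/p_i)\le p_i(\log N'-1)+1/N'$ and $\omega\le\log N'-C-1$. Each summand in \eqref{eq:channelbound} is thus at most $p_i(\log N'-C-1)+1/N'$. The sum is at most $\log N'-C$, as required.

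If instead $|\cY|\le N$, we use the standard support reduction \cite[Section~4.5]{Gal68}. By the same truncation, assume that $p$ has finite support. The priors on this support that induce the same output law as $p$ form a polytope, on which $\sI(\cdot,W)$ is affine. Its vertices have at most $|\cY|$ atoms, so the previous case applies.

\underline{Part 3:} We use a weighted form of the subset mechanism \cite{Wang16}, based on systematic sampling \cite{Mad49}. A circular design of this kind also appears in \cite{Wang20}. Given a finite or countable prior $p$, place the input $i$ at the point $e_i=\sum_{j<i}p_j$ of the circle $\RR/\mathbb Z$. Inputs of probability zero are placed at $0$. Let $A_y=\{i:e_i\in[y,y+q)\}$, and let $W_i$ have density $v^{A_y}_i/\zeta$ at the point $y$. This is a probability density because $1+(\gamma-1)q=\zeta$.

Define $F(y)=\sum_{i:e_i<y}p_i$ on $[0,1]$, and extend it by $F(y+1)=F(y)+1$. Then $0\le F(y)-y\le p_{\max}$ and $p(A_y)=F(y+q)-F(y)$, so $|p(A_y)-q|\le p_{\max}$. Also $\int_0^1Z_{A_y}dy=\zeta$. By \eqref{eq:twolevel},
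\begin{equation}\label{eq:lower}
\sI(p,W)=C-\int_0^1d(Z_{A_y}/\zeta)\,dy\ge C-\Big(\frac{(\gamma-1)p_{\max}}{\zeta}\Big)^2 .
\end{equation}
If $p$ is uniform on $N$ points and $Nq$ is an integer, then $p(A_y)=q$ for all $y$ and $\sI(p,W)=C$.

Let $M$ publish $g(X)$ with probability $\delta$. Otherwise, let it pass $g(X)$ through the above channel for the prior $P_{g(X)|w(X)=c}$, where $c=w(X)$. The output indicates which branch was taken. All densities on the circle take values in $\{1/\zeta,\gamma/\zeta\}$. Hence $\PP(M(x)\in E)\le\gamma\,\PP(M(x')\in E)+\delta$ for \emph{every} two databases $x,x'$. Averaging over $x$ and $x'$ shows that $M$ is $(\epsilon,\delta)$-PP in any framework. Its leakage is $\delta\,\sH(g(X)|w(X))$ plus $1-\delta$ times the average over $c$ of the nonnegative quantity in \eqref{eq:lower}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:exact}}\label{proof:exact}

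\underline{Part 1:} A feasible $\lambda$ defines a private channel with columns $\lambda_vv$, whose mutual information is the objective value. Conversely, apply Lemma~\ref{lem:stair} to each column of a private channel with finitely many outputs. This produces a feasible $\lambda$, whose objective value is at least $\sI(p,W)$ by subadditivity.

\underline{Part 2:} Write $L_0=\sL(p;\epsilon,0)$. The two-branch mechanism shows that the left-hand side of \eqref{eq:identity} is at least the right-hand side. For the converse, recall that the $v^A$ generate $\cK$, so that, as in \cite{KOV16},
\begin{equation}\label{eq:pureLP}
L_0=\max\Big\{\sum_A\lambda_A\Ent(v^A):\ \lambda\ge0,\ \sum_A\lambda_Av^A_i=1\text{ for all }i\Big\}.
\end{equation}
By linear programming duality, there is $\nu\in\RR^N$ with $\bar\nu=L_0$ and $\Psi(v^A)\le0$ for all $A$. Hence $\Psi\le0$ on $\cK$. Set $\omega_i=(\log(1/p_i)-\nu_i)/(1-p_i)$. The right-hand side of \eqref{eq:master} is then $\delta\sH(p)+(1-\delta)L_0$, so it remains to verify (A) or (B).

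Apply binary randomized response to the indicator of the largest atom. Pinsker's inequality gives
\begin{equation}\label{eq:binary}
L_0\ge2p_{\max}(1-p_{\max})\tanh^2(\epsilon/2)>0 .
\end{equation}
Fix an optimal $\lambda$ in \eqref{eq:pureLP}, and call $A$ \emph{active} if $\lambda_A>0$. Active sets satisfy $\Psi(v^A)=0$ by complementary slackness. Since $L_0>0$, some active set is nonempty and proper. The constraints force $\sum_{A\ni i}\lambda_A$ to be independent of $i$. Therefore every $i$ lies in some active set and outside some other active set.

Let $h_i=(\gamma-1)p_i$ and $\xi=(\gamma-1)p_{\max}/\zeta$. For $i\notin A$, \eqref{eq:derivative} gives
\[
\Psi(v^{A\cup\{i\}})-\Psi(v^A)=h_i\big(\chi_i(Z_A)-\nu_i\big),\qquad\chi_i(z)=\frac1{\gamma-1}\int_1^\gamma\log\frac\sigma{z+(\sigma-1)p_i}\,d\sigma .
\]
For active sets $A\ni i$ and $A'\not\ni i$, it follows that
\begin{equation}\label{eq:slack}
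\chi_i(Z_{A'})\le\nu_i\le\chi_i(Z_A-h_i).
\end{equation}
The function $\chi_i$ is strictly decreasing, so $Z_A\le Z_{A'}+h_i$. Whenever $Z_A>Z_{A'}$, some $i$ lies in $A\setminus A'$. Thus the values $Z_A$ of all active sets lie within $\zeta\xi$ of one another.

By \eqref{eq:integrals}, $C+u-\log(z+h_i)\le\chi_i(z)\le C+u-\log z$. Inserting this in \eqref{eq:slack} gives
\[
1\le Z_A-h_i\le\zeta e^{C-\nu_i}\le Z_{A'}+h_i\le\gamma .
\]
We conclude that, for all $i$ and $j$,
\begin{equation}\label{eq:dual}
|\nu_i-C|\le\epsilon,\qquad\big|e^{C-\nu_i}-e^{C-\nu_j}\big|\le3\xi .
\end{equation}

\emph{Condition (a).} We have $u'-C=1-e^{-u'}\le\epsilon\wedge1$, so $\log(1/p_{\max})\ge u'+4$. Hence $\xi=\tau e^{u'}p_{\max}\le\tau/48$. By \eqref{eq:twolevel} and \eqref{eq:lower}, $C-\xi^2\le\bar\nu\le C$. Some $\nu_j$ is thus at most $C$, and some $\nu_j$ is at least $C-\xi^2$. With \eqref{eq:dual}, this gives $1-3\xi\le e^{C-\nu_i}\le e^{\xi^2}+3\xi$ for all $i$. Therefore $|\nu_i-C|\le4\xi$, and we may take $\kappa=\tau/12$. It follows that
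\[
\omega_*\ge\big((4+3\epsilon)\wedge20\big)-\tfrac1{12}.
\]
If $\epsilon\ge20$, then (B) holds. Otherwise, \eqref{eq:constants} gives $\kappa\le u/6\le u'/6$ and $\xi^2\le\tau u'/1152$, so
\[
\bar\nu\ge\Big(\frac14-\frac1{1152}\Big)\tau u'\ge\frac{\tau G'}5,\qquad5G+\frac54\le6u+\frac54\le(3\epsilon\wedge18)+\frac54\le\omega_* .
\]
So (A) holds with $\theta=1/5$.

\emph{Condition (b).} Write $r=p_{\max}<1$ and take $\kappa=\epsilon$, as permitted by \eqref{eq:dual}. The function $\log(1/t)/(1-t)$ is decreasing and exceeds $1$ on $(0,1)$. Choose $0<\theta\le r(1-r)/5$ with $1/(1-\theta)<\log(1/r)/(1-r)$. For $\epsilon\le1$, \eqref{eq:binary} gives $\bar\nu\ge0.4\,r(1-r)\epsilon^2\ge2\theta\epsilon^2\ge\theta\tau G'$. Moreover,
\[
\omega_*\ge\frac{\log(1/r)-C-\epsilon}{1-r}.
\]
Since $C$ and $G$ tend to $0$ with $\epsilon$, condition (A) holds for all $\epsilon$ below a positive bound that depends only on $r$.\hfill$\square$

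\subsection{Proof of Proposition~\ref{prop:counter}}\label{proof:counter}

By \eqref{eq:twolevel}, the ratio $\Ent(v^A)/Z_A=\zeta(1-1/Z_A)-\log Z_A$ is decreasing in $Z_A$ on $[\zeta,\infty)$. Since $1/N\ge q$, every nonempty $A$ has $Z_A\ge\zeta$. Feasible points of \eqref{eq:pureLP} satisfy $\sum_A\lambda_AZ_A=1$, so the optimum is attained by equal weights on the singletons. This is $N$-ary randomized response. Its mutual information equals $C$ when $N=1/q$.

Set $t=1/\gamma$, $r=(N-1)t$, and $Z=1+r$. Under randomized response, the posterior is a permutation of $(1,t,\dots,t)/Z$. Thus $\sL(p;\epsilon,0)=\log N-\Lambda$, where $\Lambda=\log Z+r\epsilon/Z$.

Now let $h=t\tau$ and $Z'=Z-h$. Consider the channel whose $N(N-1)$ columns are the distinct permutations of
\[
\frac{(1,t,\dots,t,t^2)}{(N-1)Z'} .
\]
For $i\ne j$, only the column with its largest entry at $i$ and its smallest at $j$ contributes to \eqref{eq:hockey}. The channel is therefore $(\epsilon,\delta_1)$-private, with $\delta_1=\tau/((N-1)Z')\in(0,1)$. The conditional entropy $\Lambda'$ of its input given its output satisfies
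\[
Z'\Lambda'=Z'\log Z'+(r-h+t^2)\epsilon,\qquad\text{while}\qquad Z'(1-\delta_1)=Z-hZ/r .
\]
We have $Z\log Z-Z'\log Z'\ge h\log Z+h-h^2/Z$ and $1-\log(1+r)/r\ge r/(2Z)$. Hence
\begin{align*}
Z'\big[(1-\delta_1)\Lambda-\Lambda'\big]&=Z\log Z-Z'\log Z'-h\Big(1+\frac1r\Big)\log Z-t^2\epsilon\\
&\ge\frac{hr}{2Z}-\frac{h^2}Z-t^2\epsilon=\frac{t^2}Z\Big[\frac{\tau(N-1)}2-\tau^2-Z\epsilon\Big].
\end{align*}
Here $r\le t/q=\tau/(\zeta-1)\le1/(\epsilon-1)$, so $Z\epsilon\le\epsilon^2/(\epsilon-1)\le\epsilon+\frac32$. Also $\tau\ge0.95$ and $N-1\ge3\epsilon+3$. The bracket is thus at least $0.425\epsilon-1.075>0$, which proves the strict inequality at $\delta=\delta_1$.

Mixing two channels and indicating which one was used shows that $\sL(p;\epsilon,\cdot)$ is concave. It agrees with the affine right-hand side at $\delta=0$ and $\delta=1$. The strict inequality therefore extends to all $\delta\in(0,1)$.\hfill$\square$

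\subsection{Proof of Proposition~\ref{prop:reverse}}\label{proof:reverse}

Let $M$ be $\mu$-MI PP, fix an event $E$, and set $f(x)=\PP(M(x)\in E)$. Data processing and Pinsker's inequality give $2\|f\|_{\mathrm{avg}}^2\le\mu$. If $K\ge K_\Theta$, then $\|f\|_{\mathrm{osc}}\le K\sqrt{\mu/2}$ for every $E$, which is the claimed PP guarantee.

Conversely, assume the implication. Fix a bounded $f$ and a small $\eta>0$, and consider the binary mechanism with $\PP(M(x)=1)=\frac12+\eta f(x)$. By Taylor's theorem for the binary relative entropy, it is $\mu$-MI PP with
\[
\mu=\frac{2\eta^2\|f\|_{\mathrm{avg}}^2}{1-4\eta^2\|f\|_\infty^2}.
\]
The implication gives $\eta\|f\|_{\mathrm{osc}}\le K\sqrt{\mu/2}$. Dividing by $\eta$ and letting $\eta\to0$ yields $K\ge K_\Theta$.

Now suppose that $\cA_{g,w}(a,c)$ and $\cA_{g,w}(b,c)$, with $a\neq b$, have probabilities $\pi_a,\pi_b>0$. Let $d_a$ and $d_b$ be the deviations of the two conditional means of $f(X)$ from $\EE[f(X)|w(X)=c]$. By the Cauchy--Schwarz inequality,
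\[
(d_a-d_b)^2\le\Big(\frac1{\pi_a}+\frac1{\pi_b}\Big)\big(\pi_ad_a^2+\pi_bd_b^2\big)\le\Big(\frac1{\pi_a}+\frac1{\pi_b}\Big)\|f\|_{\mathrm{avg}}^2 .
\]
This proves Case 2. In Case 1, first replace $P_X$ by the equal mixture of the two conditional laws, so that $\pi_a=\pi_b=1/2$. In Case 3, the two seminorms are defined on a finite-dimensional space and have the same kernel, so they are equivalent.\hfill$\square$

\section{Concluding Remarks and Future Directions}\label{sec:conclusion}

This work determined the worst-case information leakage of approximate PP. Once the min-entropy of the secret exceeds $C(\epsilon)$ by an absolute constant, the parameter $\delta$ acts exactly as a probability of full disclosure. Below that level, staircases with more than two steps can leak strictly more.

Several questions remain. Outside the conditions of Theorem~\ref{thm:exact}, Part 2, we obtain the exact leakage only as a linear program of exponential size. The constants in the thresholds were not optimized, and the precise location of the transition is open. We do not claim that the dependence on the output alphabet size in Theorem~\ref{thm:main} is optimal. We also did not revisit the bounded-density variant of \cite[Theorem~1]{NG23}, whose sharp form would be of interest.

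\begin{thebibliography}{99}

\bibitem{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith, ``Calibrating noise to sensitivity in private data analysis,'' in \emph{Proc. Theory of Cryptography Conference}, 2006.

\bibitem{KM14} D.~Kifer and A.~Machanavajjhala, ``Pufferfish: A framework for mathematical privacy definitions,'' \emph{ACM Trans. Database Syst.}, vol.~39, no.~1, 2014.

\bibitem{CY16} P.~Cuff and L.~Yu, ``Differential privacy as a mutual information constraint,'' in \emph{Proc. ACM CCS}, 2016. arXiv:1608.03677.

\bibitem{NG23} T.~Nuradha and Z.~Goldfeld, ``Pufferfish privacy: An information-theoretic study,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~11, 2023. arXiv:2210.12612.

\bibitem{KOV16} P.~Kairouz, S.~Oh, and P.~Viswanath, ``Extremal mechanisms for local differential privacy,'' \emph{J. Mach. Learn. Res.}, vol.~17, no.~17, pp.~1--51, 2016.

\bibitem{Wang16} S.~Wang, L.~Huang, P.~Wang, Y.~Nie, H.~Xu, W.~Yang, X.-Y.~Li, and C.~Qiao, ``Mutual information optimally local private discrete distribution estimation,'' arXiv:1607.08025, 2016.

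\bibitem{Aud14} K.~M.~R.~Audenaert, ``Quantum skew divergence,'' \emph{J. Math. Phys.}, vol.~55, 2014. arXiv:1304.5935.

\bibitem{SNJ23} T.~Steinke, M.~Nasr, and M.~Jagielski, ``Privacy auditing with one (1) training run,'' arXiv:2305.08846, 2023.

\bibitem{AAC21} S.~Asoodeh, M.~Aliakbarpour, and F.~P.~Calmon, ``Local differential privacy is equivalent to contraction of $E_\gamma$-divergence,'' arXiv:2102.01258, 2021.

\bibitem{DR19} J.~Duchi and R.~Rogers, ``Lower bounds for locally private estimation via communication complexity,'' arXiv:1902.00582, 2019.

\bibitem{NOG24} K.-H.~Ngo, J.~\"Ostman, and A.~Graell i Amat, ``On local mutual-information privacy,'' arXiv:2405.07596, 2024.

\bibitem{NGH26} T.~Nuradha, I.~George, and C.~Hirche, ``Information contraction under $(\varepsilon,\delta)$-differentially private mechanisms,'' arXiv:2601.16845, 2026.

\bibitem{RVKS26} S.~Rawat, M.~Vajha, G.~R.~Kurri, and A.~Sarwate, ``Extreme points of the $(0,\delta)$-LDP polytope with small input size and arbitrary output sizes,'' arXiv:2606.09161, 2026.

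\bibitem{Gal68} R.~G.~Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{Mad49} W.~G.~Madow, ``On the theory of systematic sampling, II,'' \emph{Ann. Math. Statist.}, vol.~20, no.~3, 1949.

\bibitem{Wang20} S.~Wang, Y.~Qian, J.~Du, W.~Yang, L.~Huang, and H.~Xu, ``Set-valued data publication with local privacy: Tight error bounds and efficient mechanisms,'' \emph{Proc. VLDB Endow.}, vol.~13, no.~8, 2020.

\end{thebibliography}

\end{document}
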